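\documentclass{article}

\usepackage[totalwidth=460pt, totalheight=670pt]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HHH}{\mathbf{H}}
\newcommand{\sho}{\mathcal{O}_X}
\newcommand{\shou}{\mathcal{O}_X^\times}
\newcommand{\she}[1]{\mathcal{E}_X^{#1}}
\newcommand{\sha}[1]{\mathcal{A}_X^{#1}}
\newcommand{\deligne}[1]{\ZZ(#1)^\bullet_{\mathcal{D}}}
\newcommand{\dhh}{D(1)^\bullet_{\mathit{h.h.}}}
\newcommand{\dhhH}[1]{H^{#1}_{\mathcal{D}_{\mathit{h.h.}}}(X,1)}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\gerbes}{\mathsf{Gerbes}}
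\newcommand{\sheafhom}{\underline{\operatorname{Hom}}}
\newcommand{\herm}{\underline{\operatorname{herm}}}
\newcommand{\conn}{\underline{\operatorname{Co}}}
\newcommand{\sym}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\tame}[2]{\bigl(#1,#2\bigr]}
\newcommand{\tamehh}[2]{\bigl(#1,#2\bigr]_{\mathit{h.h.}}}
\newcommand{\tate}{2\pi\sqrt{-1}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\title{Hermitian-holomorphic ($2$)-gerbes and partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A theorem of Aldrovandi identifies the equivalence classes of
  holomorphic gerbes and $2$-gerbes with hermitian structure on a
  complex manifold with the elements of the Hermitian holomorphic
  Deligne cohomology groups of weight one and degrees three and four.

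  We give a short proof which treats both cases together and uses no
  cocycles. A single formula, obtained from a partition of unity,
  defines a hermitian structure on any gerbe or $2$-gerbe, and an
  evaluation map shows that every hermitian structure arises in this
  way. Thus forgetting the hermitian structure is a bijection on
  equivalence classes, as it is in cohomology.

  The uniqueness of the compatible connective structure and the
  determination of the classes of the higher hermitian tame symbols
  follow.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the main result
of ref.~\cite{Ald05}: on a complex manifold $X$, gerbes and
$2$-gerbes bound by $\shou$ and equipped with a hermitian structure
are classified by the groups $\dhhH{3}$ and $\dhhH{4}$, respectively.
The definitions and the generality are those of that paper.

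\subsection{Background notions}

By an observation of Deligne, metrized holomorphic line bundles on
$X$ are classified by the second hypercohomology group of the complex
\begin{equation}
  \label{eq:D}
  D^\bullet=\bigl(\ZZ(1)_X\lto\sho
  \xrightarrow{-\operatorname{Re}}\she{0}\bigr)\,,
\end{equation}
which computes the weight one case of Brylinski's Hermitian
holomorphic Deligne cohomology~\cite{Bry99}. Aldrovandi~\cite{Ald05}
interpreted the next two groups. For him, a hermitian structure on a
gerbe attaches to every local object $P$ a torsor $\herm(P)$ under
the positive smooth functions, on which an automorphism $a$ of $P$
acts by $\abs{a}^2$. On a $2$-gerbe, $\herm(P)$ is a gerbe.

The proof in~\cite{Ald05} decomposes these data over a cover,
extracts a \v{C}ech cocycle with values in $D^\bullet$, and
conversely glues the data from a cocycle. For $2$-gerbes the cocycle
identity comes from a cubical diagram, and the verifications in both
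directions are left to the reader. The theorem was later placed
in~\cite{Ald08} within the theory of gerbes bound by a complex, which
goes back to Debremaeker~\cite{Deb77} and Milne~\cite{Mil03}. The
classification of $2$-gerbes given there is much more general, and
rests on cocycle computations over hypercovers.

On the other hand, it is a familiar principle that smooth data on a
gerbe can be constructed and compared by partitions of unity. See
\cite[\S5.3]{Bry93} for connective structures on smooth gerbes,
\cite{Mur96,MS03} for connections on bundle gerbes, including
hermitian holomorphic ones, and~\cite{Kra09} for convex combinations
of connective structures on $2$-vector bundles. We claim no novelty
for this principle. Our contribution is to apply it directly to the
torsors and gerbes of arrows, in a functorial form which makes the
case of $2$-gerbes no harder than that of gerbes, and to derive the
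classification from it.

\subsection{Statement of the results}

Let $\gG$ be a gerbe or a $2$-gerbe bound by $\shou$. Choose objects
$P_i$ over the members of an open cover, and a subordinate partition
of unity $\{\lambda_i\}$. We give a meaning to the formula
\begin{equation}
  \label{eq:idea}
  \herm(P)=\bigotimes_i\,
  \bigl|\sheafhom(P_i,P)\bigr|^{2\lambda_i}\,,
\end{equation}
which imitates the metric $\prod_i\abs{s/s_i}^{2\lambda_i}$ on a line
bundle with local frames $s_i$. The right hand side is functorial in
$P$, and it is a hermitian structure because $\sum\lambda_i=1$.
Unlike what happens for line bundles, \emph{every} hermitian
structure is equivalent to this one
(Proposition~\ref{prop:main}). Hence $\gG$ carries exactly one
hermitian structure up to equivalence. Correspondingly, the last term
of~\eqref{eq:D} does not affect hypercohomology in degrees $\geq3$.

These two facts give the classification, Theorem~\ref{thm:main}
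below, which comprises Theorems~5.2.2 and~5.5.3 of~\cite{Ald05}. We
also recover the results on compatible connective structures
(Theorem~\ref{thm:conn}) and on the higher tame symbols
(Corollary~\ref{cor:tame}). As in~\cite{Ald05}, the classification of
gerbes and $2$-gerbes \emph{without} additional structure is taken as
known. No result of~\cite{Ald05} or~\cite{Ald08} is used.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} lists the standard facts we need.
Section~\ref{sec:coh} computes the cohomology groups. The geometric
argument is in sections~\ref{sec:weighted} and~\ref{sec:herm}, and
the rest of section~\ref{sec:gerbes} draws the consequences.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and conventions}

Throughout, $X$ is a complex manifold, paracompact as usual. The real
and complex smooth de~Rham complexes are $\she{\bullet}$ and
$\sha{\bullet}$. The subcomplex $F^1\!\sha{\bullet}$ is spanned by
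the forms of type $(p,q)$ with $p\geq1$, and $\sigma^p$ retains the
terms of a complex in degrees $\geq p$. The twist $(j)$ is
multiplication by $(\tate)^j$. We put $\pi_0(z)=\frac12(z+\bar z)$
and $\pi_1(z)=\frac12(z-\bar z)$. The Deligne complex
$\deligne{1}=(\ZZ(1)_X\to\sho)$ and the complex~\eqref{eq:D} start in
degree~$0$. The exponential sequence gives
$\HHH^k(X,\deligne{1})\cong H^{k-1}(X,\shou)$.

General abelian sheaves, and their actions, are written additively.
The sheaf of positive smooth functions is identified with $\she{0}$
by the logarithm.

\subsection{Gerbes and $2$-gerbes}
\label{sec:facts}

We fix $n\in\{1,2\}$. A $1$-gerbe is a gerbe. A \emph{$0$-gerbe}
bound by an abelian sheaf $A$ is an $A$-torsor, and its objects are
its sections. As usual, $2$-functors and natural transformations
between them are understood up to coherent isomorphism.

Given a homomorphism $u\colon A\to A'$, a \emph{$u$-morphism} of
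torsors is a $u$-equivariant map. A $u$-morphism of gerbes (resp.\
$2$-gerbes) is a cartesian functor (resp.\ $2$-functor) inducing $u$
on the automorphisms of objects (resp.\ of $1$-arrows). We say
\emph{morphism} when $u=\Id$. The $(n-1)$-gerbes bound by $A$ on the
open subsets of $X$, with their morphisms, form the neutral $n$-gerbe
$\gerbes_{n-1}(A)$.

If $\gG$ is an $n$-gerbe bound by $A$ and $Q$ is an object over $U$,
then
\begin{equation}
  \label{eq:rep}
  \sheafhom(Q,-)\colon\gG|_U\lto\gerbes_{n-1}(A)|_U
\end{equation}
is a morphism. This only restates the compatibility of the band with
composition in $\gG$. We shall also use the following facts.
\begin{enumerate}
\item[(F1)] A presheaf (resp.\ a category fibered in groupoids) has
  an associated sheaf (resp.\ stack), universal for maps to sheaves
  (resp.\ stacks). Its objects come locally from the original ones,
  and its sheaves of arrows are associated to the original presheaves
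  of arrows. The construction is ($2$-)functorial and commutes with
  restriction to open subsets \cite[II.2]{Gir71}.
\item[(F2)] A morphism of $A$-torsors is an isomorphism, and a
  morphism of gerbes bound by $A$ is an equivalence
  \cite[III.1, IV.2.2]{Gir71}.
\item[(F3)] Equivalence classes of $n$-gerbes bound by $A$ are in
  natural bijection with $H^{n+1}(X,A)$. See \cite[IV.3.4]{Gir71} for
  $n=1$ and~\cite{Bre94} for $n=2$.
\end{enumerate}

\section{Hermitian holomorphic Deligne cohomology}
\label{sec:coh}

\subsection{The forgetful map}

\begin{lemma}
  \label{lem:coh}
  For $k\geq3$ the projection $D^\bullet\to\deligne{1}$ induces an
  isomorphism
  \begin{displaymath}
    \HHH^k(X,D^\bullet)\cong H^{k-1}(X,\shou)\,.
  \end{displaymath}
\end{lemma}
\begin{proof}
  The projection is surjective with kernel $\she{0}[-2]$. The groups
  $H^{k-2}(X,\she{0})$ and $H^{k-1}(X,\she{0})$ vanish because
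  $\she{0}$ is fine.
\end{proof}

\subsection{Other hermitian holomorphic complexes}

Two more complexes occur in the statements of~\cite{Ald05}. We treat
them here so as not to depend on the comparisons made there. With
\begin{displaymath}
  K^\bullet=F^1\!\sha{\bullet}\cap\sigma^2\she{\bullet}(1)\,,\qquad
  R^\bullet=\cone\bigl(F^1\!\sha{\bullet}
  \xrightarrow{-\pi_0}\she{\bullet}\bigr)[-1]\,,
\end{displaymath}
they are
\begin{align*}
  C(1)^\bullet&=\cone\bigl(\ZZ(1)_X\oplus K^\bullet\lto
  \she{\bullet}(1)\bigr)[-1]\,,\\
  \dhh&=\cone\bigl(\deligne{1}\oplus K^\bullet\lto
  R^\bullet\bigr)[-1]\,,
\end{align*}
each arrow being the difference of the natural maps. By definition,
$\dhhH{k}=\HHH^k(X,C(1)^\bullet)$.

\begin{lemma}
  \label{lem:models}
  Lemma~\ref{lem:coh} also holds for $C(1)^\bullet$ and $\dhh$. Hence
  for $k\geq3$
  \begin{displaymath}
    \HHH^k(X,D^\bullet)\cong\dhhH{k}\cong\HHH^k(X,\dhh)\,.
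  \end{displaymath}
\end{lemma}
\begin{proof}
  An imaginary $(1,0)$-form is zero, and a real $p$-form $\alpha$
  with $p\geq1$ is the real part of
  $\alpha+\alpha^{p,0}-\alpha^{0,p}\in F^1\!\sha{p}$. So $\pi_0$
  identifies $F^1\!\sha{\bullet}/K^\bullet$ with
  $\sigma^1\she{\bullet}$, and $R^\bullet/K^\bullet$ is
  quasi-isomorphic to $\she{0}[-1]$.

  The kernel $\cone(K^\bullet\to R^\bullet)[-1]$ of the projection
  $\dhh\to\deligne{1}$ is therefore quasi-isomorphic to
  $\she{0}[-2]$. Next, $C(1)^\bullet$ is a subcomplex of
  \begin{displaymath}
    \cone\bigl(\ZZ(1)_X\oplus F^1\!\sha{\bullet}\lto
    \sha{\bullet}\bigr)[-1]\,,
  \end{displaymath}
  and $\pi_0$ identifies the quotient with $R^\bullet/K^\bullet$. The
  displayed cone is quasi-isomorphic to $\deligne{1}$, since
  $\sha{\bullet}/F^1\!\sha{\bullet}$ is the Dolbeault resolution of
  $\sho$. In both cases we conclude as in Lemma~\ref{lem:coh}.
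\end{proof}

\section{Hermitian holomorphic gerbes and $2$-gerbes}
\label{sec:gerbes}

\subsection{Weighted products}
\label{sec:weighted}

Let $\{U_i\}$ be an open cover of $X$, and $\{\lambda_i\}$ a smooth
partition of unity whose supports $\supp\lambda_i\subset U_i$ form a
locally finite family. For $V$ open, let $I(V)$ be the set of indices
$i$ such that $V$ meets $\supp\lambda_i$. Call $V$ \emph{small} if
$I(V)$ is finite and $V\subset U_i$ for all $i\in I(V)$. Open subsets
of a small set are small. Every point has a small neighborhood: take
one meeting finitely many supports, remove the supports that miss the
point, and intersect with the $U_i$ for the remaining indices.

Let $M$ be a sheaf of $\she{0}$-modules and $\delta\colon A\to M$ a
homomorphism of abelian sheaves. Let $U\subset X$ be open, and for
each $i$ let $T_i$ be an $(n-1)$-gerbe bound by $A$ on $U\cap U_i$.

\begin{definition}
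  \label{def:W}
  The \emph{weighted product} $W_\delta(T_i)$ of the family $(T_i)$
  is the sheaf ($n=1$) or stack ($n=2$) on $U$ associated to the
  following presheaf or fibered category. It is empty over the open
  sets which are not small. Let $V\subset U$ be small.
  \begin{enumerate}
  \item If $n=1$, the sections over $V$ are the symbols
    $\sym{x_i}+m$, where $(x_i)\in\prod_{i\in I(V)}T_i(V)$ and
    $m\in M(V)$, subject to the relation
    \begin{equation}
      \label{eq:rel}
      \sym{x_i+a_i}+m=\sym{x_i}+
      \Bigl(m+\sum_i\lambda_i\,\delta(a_i)\Bigr)\,,
      \qquad a_i\in A(V)\,.
    \end{equation}
  \item If $n=2$, the objects over $V$ are the families $\sym{x_i}$
    of objects of $T_i(V)$, $i\in I(V)$. The arrows from $\sym{x_i}$
    to $\sym{y_i}$ are the symbols $\sym{\varphi_i}+m$, with
    $\varphi_i\colon x_i\to y_i$, subject to the same
    relation~\eqref{eq:rel}. They are composed by composing the
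    $\varphi_i$ and adding the $m$. This respects~\eqref{eq:rel}, as
    composition in $T_i$ is $A$-equivariant in each variable.
  \end{enumerate}
  To restrict to $V'\subset V$, restrict all entries and drop the
  indices outside $I(V')$. This respects~\eqref{eq:rel}, as the
  corresponding $\lambda_i$ vanish on $V'$.
\end{definition}

For the cover $\{X\}$ this is the usual extension of the structure
group, or of the band, along $\delta$.

\begin{lemma}
  \label{lem:W}
  \hfill
  \begin{enumerate}
  \item $W_\delta(T_i)$ is an $(n-1)$-gerbe bound by $M$.
  \item If $\delta=\delta'\circ u$, a family of $u$-morphisms
    $F_i\colon T_i\to T_i'$ induces an equivalence
    $W_\delta(T_i)\to W_{\delta'}(T_i')$. This is ($2$-)functorial
    and compatible with restriction to open subsets of $U$.
  \item Let $a\in A(U)$ act as an automorphism of every $T_i$ (if
    $n=1$), or of every member of a family of morphisms
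    $T_i\to T_i'$ (if $n=2$). The automorphism obtained by applying
    $W_\delta$ is $\delta(a)$.
  \item For an $(n-1)$-gerbe $S$ bound by $M$ on $U$, the diagonal is
    an equivalence $S\to W_{\Id}(S|_{U\cap U_i})$, natural in $S$ and
    compatible with restriction.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By (F1) we may work with symbols over small open sets.

  (1) If $n=1$, the product $\prod_{i\in I(V)}T_i(V)$ is empty or
  principal homogeneous under $A(V)^{I(V)}$. Accordingly, the set of
  symbols is empty or principal homogeneous under $M(V)$. It is
  locally non-empty because $I(V)$ is finite. If $n=2$, objects exist
  locally for the same reason, and the preceding argument applies to
  the arrows between any two of them. The automorphisms are the
  symbols $\sym{\Id}+m$, and these commute with all arrows.

  (2) Apply $F_i$ to the $i$-th entry of a symbol and leave $m$
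  unchanged. This respects~\eqref{eq:rel} because
  $\delta=\delta'\circ u$. It is $M$-equivariant, hence an
  equivalence by (F2). If $n=2$, natural transformations
  $\alpha_i\colon F_i\Rightarrow F_i'$ induce the one with components
  $\sym{\alpha_i(x_i)}$. Being defined entry by entry, these
  operations preserve compositions and restrictions.

  (3) By~\eqref{eq:rel}, adding $a$ to every entry adds
  $\sum_i\lambda_i\,\delta(a)=\delta(a)$ to the symbol.

  (4) The diagonal sends $x$, an object or an arrow over a small open
  set, to $\sym{x,\dots,x}$. This visibly commutes with morphisms
  $S\to S'$, their natural transformations, and restrictions. It
  extends to $S$, which is the sheaf or stack associated to its part
  over the small open sets. It is $M$-equivariant by the computation
  in~(3), hence an equivalence by (F2).
\end{proof}

\subsection{Gerbes and $2$-gerbes with hermitian structure}
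\label{sec:herm}

\begin{definition}
  \label{def:herm}
  Let $\gG$ be an $n$-gerbe bound by $A$, and $\delta\colon A\to M$ a
  homomorphism. A \emph{$\delta$-structure} on $\gG$ is a
  $\delta$-morphism
  \begin{displaymath}
    h\colon\gG\lto\gerbes_{n-1}(M)\,.
  \end{displaymath}
  A \emph{hermitian structure} is a $\delta$-structure for
  $\delta=\log\abs{\,\cdot\,}^2\colon\shou\to\she{0}$.
\end{definition}

Thus $h$ assigns a torsor or gerbe $h(P)$ to each object $P$, a
morphism $f_*$ to each arrow $f$ and, if $n=2$, a natural
transformation $\alpha_*$ to each $2$-arrow $\alpha$, compatibly with
compositions and restrictions. An automorphism $a$ of an object
($n=1$) or of a $1$-arrow ($n=2$) must act as $\delta(a)$. In the
hermitian case these are Definitions~5.2.1 and~5.5.1 of~\cite{Ald05};
cf.\ Remark~5.5.2 there.

Equivalence has its usual meaning. An equivalence $h\simeq h'$ is a
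natural equivalence of cartesian ($2$-)functors. Two pairs $(\gG,h)$
and $(\gG',h')$ are equivalent if there is an equivalence
$F\colon\gG\to\gG'$ of $n$-gerbes bound by $A$ such that
$h\simeq h'\circ F$.

\begin{theorem}[Aldrovandi]
  \label{thm:main}
  For $n=1,2$ there is a unique bijection from the set of equivalence
  classes of $n$-gerbes bound by $\shou$ with hermitian structure to
  the group
  \begin{displaymath}
    \HHH^{n+2}\bigl(X,\ZZ(1)_X\to\sho\to\she{0}\bigr)
    \cong\dhhH{n+2}
  \end{displaymath}
  which lifts the class of the underlying $n$-gerbe in
  $H^{n+1}(X,\shou)$.
\end{theorem}

The geometric content is the following statement.

\begin{proposition}
  \label{prop:main}
  If $M$ is a sheaf of $\she{0}$-modules, every $n$-gerbe $\gG$ bound
  by $A$ has a $\delta$-structure, and any two are equivalent.
\end{proposition}
\begin{proof}
  Choose a cover $\{U_i\}$ with objects $P_i$ of $\gG_{U_i}$, and a
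  partition of unity as above. For an object $P$ over $U$ set
  \begin{equation}
    \label{eq:h0}
    h_0(P)=W_\delta\bigl(\sheafhom(P_i,P)\bigr)\,,
  \end{equation}
  where $\sheafhom(P_i,P)$ is formed over $U\cap U_i$. This is the
  meaning of~\eqref{eq:idea}. Being the composite of the
  morphisms~\eqref{eq:rep} with $W_\delta$, it is a cartesian
  ($2$-)functor. It is a $\delta$-structure by Lemma~\ref{lem:W}(3).

  Now let $h$ and $h'$ be any two $\delta$-structures. We may take
  the cover so fine that every $h(P_i)$ and every $h'(P_i)$ has an
  object over $U_i$. Choose objects $r_i$ of $h(P_i)$. As in Yoneda's
  lemma, they define natural transformations
  $e_i\colon\sheafhom(P_i,-)\to h|_{U_i}$, by evaluation:
  \begin{displaymath}
    f\longmapsto f_*(r_i)\,,\qquad\text{and, if $n=2$,}\qquad
    \alpha\longmapsto\alpha_*(r_i)\,.
  \end{displaymath}
  Their components are $\delta$-morphisms, because $h$ is one. Parts
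  (2) and (4) of Lemma~\ref{lem:W} give equivalences
  \begin{displaymath}
    h_0(P)\xrightarrow{\ (e_i)\ }
    W_{\Id}\bigl(h(P)|_{U\cap U_i}\bigr)
    \xleftarrow{\ \text{diagonal}\ }h(P)\,.
  \end{displaymath}
  Both are natural in $P$ and compatible with restriction: the first
  is a ($2$-)functor applied to the natural transformations $e_i$,
  and the second is a natural transformation evaluated on $h$. Hence
  $h\simeq h_0$. In the same way $h'\simeq h_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The map $(\gG,h)\mapsto\gG$ is surjective on equivalence classes by
  the existence part of Proposition~\ref{prop:main}. It is injective
  by the uniqueness part: given $(\gG,h)$, $(\gG',h')$ and an
  equivalence $F\colon\gG\to\gG'$, we have $h\simeq h'\circ F$. By
  (F3), the classes of pairs therefore correspond bijectively to the
  elements of $H^{n+1}(X,\shou)$. By Lemmas~\ref{lem:coh}
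  and~\ref{lem:models}, the groups in the statement map
  isomorphically onto this one.
\end{proof}

\begin{remark}
  The cocycles $(g_{ijk},\rho_{ij})$ and $(h_{ijkl},\rho_{ijk})$
  attached in~\cite{Ald05} to a hermitian gerbe and $2$-gerbe project
  to the usual cocycles of the underlying objects. By
  Lemma~\ref{lem:coh}, the bijection of Theorem~\ref{thm:main} is
  thus the same as the one constructed there.
\end{remark}

\subsection{Hermitian connective structures}

Note that $\partial\colon\she{0}\to F^1\!\sha{1}$ sends
$\log\abs{a}^2$ to $d\log a$ for $a\in\shou$.

\begin{definition}[cf.\ {\cite[5.3.1, 5.3.2, 5.5.4]{Ald05}}]
  A \emph{type $(1,0)$ connective structure} (for $n=2$, a
  \emph{concept of connectivity}) on $\gG$ is a $\delta$-structure
  $\conn$ for $\delta=d\log\colon\shou\to F^1\!\sha{1}$. It is
  \emph{compatible} with a hermitian structure $h$ if there are
  $\partial$-morphisms
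  \begin{displaymath}
    \nabla\colon h(P)\lto\conn(P)\,,\qquad r\longmapsto\nabla_r\,,
  \end{displaymath}
  natural in $P$ and compatible with restriction.
\end{definition}

The next theorem comprises Theorem~5.3.3, Corollary~5.3.4 and
Theorem~5.5.5 of~\cite{Ald05}.

\begin{theorem}[Aldrovandi]
  \label{thm:conn}
  Every hermitian $n$-gerbe has a compatible type $(1,0)$ connective
  structure, unique up to an equivalence respecting $\nabla$.
  Equivalence classes of hermitian $n$-gerbes with such a structure
  are classified by $\HHH^{n+2}(X,\dhh)$.
\end{theorem}
\begin{proof}
  Use weighted products for the cover $\{X\}$. By Lemma~\ref{lem:W},
  $P\mapsto W_\partial(h(P))$ is a $d\log$-structure, and
  $r\mapsto\sym{r}$ makes it compatible with $h$. For any compatible
  $(\conn,\nabla)$ the same lemma gives natural equivalences
  \begin{displaymath}
    W_\partial(h(P))\xrightarrow{\ \nabla\ }
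    W_{\Id}(\conn(P))\longleftarrow\conn(P)\,.
  \end{displaymath}
  They send both $\sym{r}$ and $\nabla_r$ to $\sym{\nabla_r}$, and
  likewise for arrows. This proves the first assertion. The second
  follows from it, Theorem~\ref{thm:main} and Lemma~\ref{lem:models}.
\end{proof}

\subsection{Higher tame symbols}

The cup product $\deligne{1}\otimes\deligne{1}\to\deligne{2}
=(\ZZ(2)_X\to\sho\to\Omega^1_X)$ is given, for $l,m\in\ZZ(1)$ and
$f,g\in\sho$, by
\begin{displaymath}
  l\otimes m\mapsto lm\,,\qquad l\otimes g\mapsto lg\,,\qquad
  f\otimes m\mapsto0\,,\qquad f\otimes g\mapsto f\,dg\,.
\end{displaymath}
The hermitian product of~\cite{Ald05} replaces $f\,dg$ by
$-\pi_1(f)\,\pi_0(g)$ and divides all four expressions by $\tate$. It
is a map of complexes into $D^\bullet$, because
$\pi_1(lg)=l\,\pi_0(g)$ and $\pi_0(m)=0$. For an invertible function
$f$ and holomorphic line bundles $L,L'$ it yields classes
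\begin{displaymath}
  \tamehh{f}{L}\in\HHH^3(X,D^\bullet)\,,\qquad
  \tamehh{L}{L'}\in\HHH^4(X,D^\bullet)\,.
\end{displaymath}
Brylinski and McLaughlin~\cite{BM94,BM96} describe a gerbe
$\tame{f}{L}$ and a $2$-gerbe $\tame{L}{L'}$ bound by $\shou$. Their
classes are the images of the ordinary cup products under the map
$\deligne{2}\to\deligne{1}$ which drops $\Omega^1_X$ and divides by
$\tate$.

\begin{corollary}
  \label{cor:tame}
  The gerbe $\tame{f}{L}$ and the $2$-gerbe $\tame{L}{L'}$ admit
  hermitian structures. For any choice of these, their classes are
  $\tamehh{f}{L}$ and $\tamehh{L}{L'}$.
\end{corollary}
\begin{proof}
  Existence is Proposition~\ref{prop:main}. The two products have the
  same projection to $\deligne{1}$, and by Lemma~\ref{lem:coh} a
  class of degree $\geq3$ is determined by its projection.
\end{proof}

This applies in particular to the explicit hermitian structures of
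\cite[Propositions~5.4.1 and~5.6.1]{Ald05}.

\section{Concluding remarks}

A proof by cocycles must establish the cocycle identities and the
independence of choices, reconstruct a structure by gluing, verify
its coherence, and check that the two constructions are mutually
inverse. None of this is needed for the hermitian data here, because
\eqref{eq:h0} is a composite of functors. Even for $2$-gerbes, the
only objects we construct are sheaves and ordinary stacks.

The argument stops where it should. For a line bundle, $h(P)$ is a
function, so there is no object $r_i$ to choose and no analog of
(F2). In the same way Lemma~\ref{lem:coh} fails for $k=2$, where
$H^0(X,\she{0})$ intervenes. The argument also depends on multiplying
by the $\lambda_i$. It therefore does not replace the general theory
of~\cite{Ald08} for holomorphic connective structures, where
$M=\Omega^1_X$.

\end{document}
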